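\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\ITD}{\mathrm{ITD}}
\newcommand{\HTD}{\mathrm{HTD}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rk}{Remark}

\begin{document}

\title{A short proof of a lower bound on HMOLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(h^n)$ be the largest number of mutually orthogonal holey latin squares, or HMOLS, with $n$ holes of size $h$. Bailey, del Valle and Dukes proved for fixed $h$ that $N(h^n) \ge k$ beyond a threshold $n=k^{O(k^2)}$, using cyclotomy, primes in arithmetic progressions and a sieve bound. We give a short self-contained proof which uses none of these and rests on a single variant of Wilson's product construction. It gives a threshold $k^{O(k)}$ that is independent of $h$. Combined with Beth's bound for ordinary latin squares, the same argument shows that $N(h^n) \ge n^{1/89}$ for every $h$ once $n$ exceeds an absolute constant.
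\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

In a \emph{latin square} of order $n$, each of $n$ symbols occurs once in every row and column of an $n \times n$ array. Two such squares are \emph{orthogonal} if superimposing them produces every ordered pair of symbols. Write $N(n)$ for the largest number of mutually orthogonal latin squares (MOLS) of order $n$. Chowla, Erd\H{o}s and Straus \cite{CES} proved that $N(n)$ tends to infinity, and in fact grows at least as fast as a power of $n$. The exponent was improved by Wilson \cite{WilsonMOLS} and then by Beth \cite{Beth}, who showed that
\begin{equation}
\label{beth}
N(n) \ge n^{1/14.8} \quad \text{for all sufficiently large } n.
\end{equation}

Now let a set $X$ be partitioned into \emph{holes} $H_1,\dots,H_n$ of size $h$, and let $E$ be the set of ordered pairs of elements from different holes. A \emph{holey latin square of type $h^n$} is an $X \times X$ array whose filled cells are those in $E$, and in which each row or column indexed by an element of $H_j$ contains every symbol of $X \setminus H_j$ once. Two of these are \emph{orthogonal} if superimposing them produces every pair in $E$. The largest number of mutually orthogonal holey latin squares (HMOLS) of type $h^n$ is written $N(h^n)$.

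Pairs of HMOLS were studied by Dinitz and Stinson \cite{DS} and by Stinson and Zhu \cite{SZ}, triples by Bennett, Colbourn and Zhu \cite{BCZ}, and sets of four to six by Abel, Bennett and Ge \cite{ABG}. For an arbitrary number of squares, Bailey, del Valle and Dukes obtained the following bound, in which $\omega(h)$ counts the distinct primes dividing $h$.

\begin{thm}[{\cite[Theorem 1.2]{BDD}}]
\label{bdd}
Given $h \ge 2$ and $\epsilon>0$, there is a $k_0(h,\epsilon)$ such that $N(h^n) \ge k$ whenever $k>k_0(h,\epsilon)$ and $n \ge k^{(3+\epsilon)\omega(h)k^2}$.
\end{thm}

(The wording in \cite{BDD} also admits $h=1$. As $\omega(1)=0$ and there is no square of type $1^2$, that case has to be omitted or read with $1$ in place of $\omega(h)$. Our result covers either reading.) The purpose of this note is to give a simple proof of a stronger statement.

\begin{thm}
\label{main}
For all positive integers $h$ and $k$, we have $N(h^n) \ge k$ whenever $n \ge (k+3)^{37(k+3)}$.
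\end{thm}

Theorem~\ref{bdd} follows at once, since $(k+3)^{37(k+3)} \le k^{74(k+3)} \le k^{3k^2}$ for $k \ge 30$. The proof of Theorem~\ref{main} assumes only the existence of finite fields and the Chinese remainder theorem. If \eqref{beth} is also allowed, it gives a lower bound on $N(h^n)$ that is a power of $n$, as was asked for in \cite[Section 5]{BDD}; see Theorem~\ref{poly}.

\subsection{Related objects}
\label{sec:objects}

Let $k \ge 2$, and take $kv$ \emph{points} divided into $k$ \emph{groups} of size $v$. A \emph{block} is a set with one point from each group, and a \emph{hole of size $h$} is a set with $h$ points from each group. Suppose we have some disjoint holes and a family of blocks, such that two points from different groups lie in no block if they share a hole, and in exactly one block otherwise. This structure is called
\begin{itemize}
\item a \emph{transversal design} $\TD(k,v)$ if there are no holes;
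\item an \emph{incomplete transversal design} $\ITD(k,(v;h))$ if there is one hole, of size $h$;
\item a \emph{holey transversal design} $\HTD(k,h^n)$ if $v=hn$ and there are $n$ holes of size $h$.
\end{itemize}
An $\HTD(k+2,h^n)$ is equivalent to $k$ HMOLS of type $h^n$. Indeed, label each group by $X$ so that the $j$th hole receives the labels $H_j$, and let the block $(x,y,z_1,\dots,z_k)$ record that the $i$th square has $z_i$ in cell $(x,y)$. In the same way, a $\TD(k+2,v)$ is equivalent to $k$ MOLS of order $v$.

We use three standard observations freely. First, by permuting points within groups, the hole of an ITD can be moved to any position. Second, removing one block from a $\TD(k,v)$ leaves an $\ITD(k,(v;1))$. Third, removing one group from a $\TD(k+1,t)$ leaves a $\TD(k,t)$ whose blocks fall into $t$ \emph{parallel classes}, each a partition of the points; a class consists of the blocks that passed through a given removed point.

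\subsection{Earlier existence proofs}

It is explained in \cite{BDD} that general theorems on graph decompositions \cite{BKLOT,LW} imply $N(h^n) \to \infty$ for fixed $h$, though without an explicit rate. As far as we know, the only earlier proof of Theorem~\ref{bdd} is the original one. Its two recursive constructions both need HMOLS with hole size $h$ as input. The starting designs are made from transversal designs of higher index by means of Wilson's cyclotomic estimate \cite{WilsonCyc}, and this step is responsible for the $k^2$ in the exponent. The recursion is then run with the help of an estimate for primes in arithmetic progressions \cite{BMOR}, Beth's theorem, and a further construction for MOLS with one hole.

Our point is that no starting design is needed. A product of transversal designs contains many subdesigns, and each can be exchanged for a design with just \emph{one} hole of size $h$. These holes can be positioned so that they partition the points.

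\subsection{Outline}

Section~\ref{sec:construction} gives the construction. In Section~\ref{sec:bounds} we use it to obtain, in turn, designs with no holes, with one hole, and with $n$ holes, which proves Theorem~\ref{main}. We then derive the polynomial bound and close with two questions.

\section{A recursive construction}
\label{sec:construction}

Part (a) below is known. For $h=1$ it is Wilson's construction \cite[Theorem 2.3]{WilsonMOLS} with the hole left unfilled, and the use of incomplete ingredients in that construction is developed by Brouwer and van Rees \cite{BvR}. Part (b) is the step that replaces cyclotomy.

\begin{prop}
\label{cons}
Let $h,m,t \ge 1$ and $0 \le u \le t$. Suppose there exist a $\TD(k+1,t)$, a $\TD(k,hm)$ and, if $u>0$, an $\ITD(k,(hm+h;h))$.
\begin{enumerate}
\item[(a)] There exists an $\ITD(k,(h(mt+u);hu))$.
\item[(b)] Suppose also that $m+u \le t$, and that there exist an $\ITD(k,(hm;h))$ and, if $u>0$, an $\HTD(k,h^u)$. Then there exists an $\HTD(k,h^{mt+u})$.
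\end{enumerate}
\end{prop}

\begin{proof}
Take a $\TD(k,t)$ with point set $P$, groups $G_1,\dots,G_k$ and parallel classes $\cP_1,\dots,\cP_t$. Let $W$ be a disjoint union of $h$-sets $W_1,\dots,W_m$, and let $Y$ be a disjoint union of $kh$-sets $Y_1,\dots,Y_u$ of new points. Our point set is $(P \times W) \cup Y$, and its $i$th group consists of $G_i \times W$ together with $h$ points from each $Y_j$.

(a) For each $j$ and each block $B \in \cP_j$, place the following ingredient, with the inherited groups:
\begin{itemize}
\item if $j \le u$, an $\ITD(k,(hm+h;h))$ on $(B \times W) \cup Y_j$ with hole $Y_j$;
\item if $j>u$, a $\TD(k,hm)$ on $B \times W$.
\end{itemize}
Consider two points in different groups. If they are $(p,w)$ and $(p',w')$, they lie together in exactly one ingredient, given by the block through $p$ and $p'$. If they are $(p,w)$ and $y \in Y_j$, they again lie together in exactly one ingredient, given by the block of $\cP_j$ through $p$. In both cases that ingredient covers the pair once. Two points of $Y$ can share an ingredient only inside its hole, and so are not covered. We therefore have an ITD with hole $Y$.

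(b) Make one change. For $1 \le j \le m$ and $B \in \cP_{u+j}$, let the ingredient on $B \times W$ be an $\ITD(k,(hm;h))$ with hole $B \times W_j$. The pairs that cease to be covered are exactly those inside one of the $mt$ sets $B \times W_j$. For fixed $j$ these sets partition $P \times W_j$, because $\cP_{u+j}$ is a parallel class. Hence they form $mt$ holes of size $h$ which partition $P \times W$. If $u>0$, finish by placing an $\HTD(k,h^u)$ on $Y$.
\end{proof}

\begin{rk}
The closest result to (b) that we know is \cite[Proposition 3.3]{BDD}. That construction uses an $\HTD(k,h^m)$ on one parallel class, where ours uses an $\ITD(k,(hm;h))$ on $m$ classes. Placing incomplete ingredients on selected blocks is a familiar device (see the survey \cite{CD}), and variants of (b) may well have been used for small $k$. What matters here is that the case $u=0$ produces an HTD without taking one as input.
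\end{rk}

\begin{ex}
Recall that a $\TD(q+1,q)$ exists for each prime power $q$. Part (a) with $(h,m,t,u)=(1,16,17,2)$ gives an $\ITD(17,(274;2))$. Now carry out the construction in (b) with $(h,m,t,u)=(2,137,137,0)$. Since $t=m$, every ingredient is a copy of this ITD, and no $\TD(17,274)$ is needed. We obtain $15$ HMOLS of type $2^{18769}$ without any computer search.
\end{ex}

\section{Lower bounds}
\label{sec:bounds}

\subsection{A preliminary bound}

We need an explicit form of the classical fact that $N(v) \to \infty$, and a crude one suffices. The proof is included for completeness. It is the elementary argument of Chowla, Erd\H{o}s and Straus \cite{CES}, starting from MacNeish's designs \cite{MacNeish} and using Wilson's construction for the recursive step.

\begin{lemma}
\label{ces}
For $k \ge 2$, there exists a $\TD(k,v)$ for every $v \ge k^{6k}$.
\end{lemma}

\begin{proof}
Call $w$ \emph{good} if it is a (possibly empty) product of prime powers greater than $k$. In that case, let $R$ be the product of the finite fields of those orders, and choose $a_0,\dots,a_k \in R$ that are distinct in every coordinate. Their differences are units, so the blocks $\{(i,x+a_iy): 0 \le i \le k\}$, for $x,y \in R$, form a $\TD(k+1,w)$.

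For each prime $p \le k$, let $q_p \le k^2$ be the least power of $p$ greater than $k$, and put $L=\prod_p q_p \le k^{2k-2}$. Choose $1 \le m \le L$ so that, for each such $p$,
\[
m \equiv 0 \pmod{q_p} \quad \text{if } p \nmid v,
\qquad
m \equiv -1 \pmod{q_p} \quad \text{if } p \mid v.
\]
Then $m$ and $m+1$ are good, and no prime $p \le k$ divides $v-m$. Choose $1 \le u \le mL$ with $u \equiv v-m \pmod{mL}$, so that $v=mt+u$ with $t \equiv 1 \pmod L$. From $(m+1)u \le 2L^3 \le v$ we get $u \le t$. Both $t$ and $u$ are coprime to $L$, and hence good. Proposition~\ref{cons}(a) with $h=1$ now gives an $\ITD(k,(v;u))$, whose hole we fill with a $\TD(k,u)$.
\end{proof}

\subsection{Proof of the main result}

The next statement turns any threshold for MOLS into a threshold for HMOLS.

\begin{prop}
\label{transfer}
Let $k,c \ge 2$ be integers such that a $\TD(k+1,v)$ exists for every $v \ge c$. Then an $\HTD(k,h^n)$ exists for every $h \ge 1$ and every $n \ge 3(c+1)^6$.
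\end{prop}

\begin{proof}
Put $m=(c+1)^2 \ge 9$. Every TD required below has group size at least $c$, and so exists by hypothesis.

Proposition~\ref{cons}(a), with $(1,a,b,h)$ in place of $(h,m,t,u)$, gives an $\ITD(k,(ab+h;h))$ whenever $a,b \ge c$ and $b \ge h$. Since
\[
hm = c \cdot h(c+2)+h
\qquad \text{and} \qquad
hm+h=(c+1) \cdot h(c+1)+h,
\]
we have both an $\ITD(k,(hm;h))$ and an $\ITD(k,(hm+h;h))$.

Choose $s \equiv n \pmod m$ with $m+1 \le s \le 2m$, and put $u=(m+1)s$. Using the second ITD, Proposition~\ref{cons}(b) with $(m+1,s,0)$ in place of $(m,t,u)$ gives an $\HTD(k,h^u)$.

As $u \equiv n \pmod m$, we may write $n=mt+u$. Here $t \ge m+u$, because
\[
m(m+u)+u \le m^2+2m(m+1)^2 \le 3m^3 \le n.
\]
Proposition~\ref{cons}(b) now gives an $\HTD(k,h^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $K=k+3 \ge 4$ and $c=K^{6K}$. By Lemma~\ref{ces}, a $\TD(K,v)$ exists for all $v \ge c$. Since $3(c+1)^6 \le 192c^6 \le K^{37K} \le n$, Proposition~\ref{transfer} gives an $\HTD(k+2,h^n)$, that is, $k$ HMOLS of type $h^n$.
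\end{proof}

\subsection{A polynomial bound}

Using Beth's theorem in place of Lemma~\ref{ces}, we can improve the estimate $N(h^n) \ge (\log n)^{1/\delta}$, $\delta>2$, of \cite{BDD} to a power of $n$.

\begin{thm}
\label{poly}
There is an absolute constant $n_0$ such that $N(h^n) \ge n^{1/89}$ for all $h \ge 1$ and all $n \ge n_0$.
\end{thm}

\begin{proof}
Put $k=\lceil n^{1/89} \rceil$ and $c=\lceil (k+1)^{14.8} \rceil$. For large $n$, inequality \eqref{beth} gives a $\TD(k+3,v)$ for every $v \ge c$, and $3(c+1)^6=(3+o(1))\,n^{88.8/89} \le n$. Neither condition involves $h$. By Proposition~\ref{transfer}, there exists an $\HTD(k+2,h^n)$.
\end{proof}

\section{Future directions}

The exponent $6$ in Proposition~\ref{transfer} was not optimized. A factor of $2$ is spent on the designs with one hole, and a factor of $3$ on writing $n=mt+u$. It would be interesting to know whether this loss can be avoided, so that $N(h^n)$ satisfies a lower bound with the same exponent as $N(n)$.

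Proposition~\ref{cons}(b) also applies directly to known small incomplete transversal designs. We have not investigated how far it lowers the existence thresholds for a fixed small number of HMOLS.

\end{document}
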